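\documentclass[reqno]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\tU}{\widetilde{\mathcal U}}
\newcommand{\bC}{\mathbb C}
\newcommand{\bA}{\mathbb A}
\newcommand{\bP}{\mathbb P}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Spec}{\operatorname{Spec}}

\title{Binary Geometries of Polygons, Nestohedra and Truncated Cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A simple polytope is binary if its face lattice is the boundary stratification of an irreducible variety defined by $u$-equations, with one variable for each facet. We show that truncating a face of codimension two preserves this property. It follows that every polygon with at least four sides is binary, and that a nestohedron is binary if and only if it is flag. The resulting varieties are smooth and rational, their non-negative parts are homeomorphic to the given polytopes, and each carries a dilogarithm identity. Not every flag polytope is binary: we prove that the dodecahedron is not, and that it is the unique smallest such polytope in dimension three. We also classify the binary hexagons.
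\end{abstract}

\maketitle

\section{Introduction}

We study which simple polytopes carry a binary geometry. Our main construction starts from any binary geometry and produces a new one, with one more variable, on the polytope obtained by cutting off a face of codimension two. This settles the existence problem for polygons and for nestohedra. We also find an obstruction, which shows that the evident necessary condition, flagness, is not sufficient.

The first binary geometries come from the work of Koba and Nielsen \cite{KN} on string amplitudes, and from Brown's dihedral coordinates \cite{Brown}. The basic example is the pentagon:
\begin{equation}\label{eq:pentagon}
s_r+s_{r+2}s_{r+3}=1,\qquad r\in\mathbb Z/5 .
\end{equation}
These five equations define a surface. When one variable vanishes, the two variables attached to non-adjacent sides are forced to equal $1$, and what remains is a line. Arkani-Hamed, He, Lam and Thomas \cite{AHLT,AHL} found such systems for all generalized associahedra, and raised the problem of finding the other polytopes for which they exist. Lam's lectures \cite{Lam} give the general definition and discuss this problem.

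Progress has been made one family at a time. He, Li, Raman and Zhang \cite{HLRZ} attached configuration spaces to nestohedra, but in general their equations do not have the form ``variable plus monomial equals one''. They found this form for certain degenerate associahedra and cyclohedra, and one such family, the pellytopes, was proved to be binary in \cite{BTT}. Arkani-Hamed, Frost, Plamondon, Salvatori and Thomas \cite{AFPST} attach $u$-equations to every algebra of finite representation type. These give binary geometries when all indecomposables are rigid and the Auslander--Reiten quiver has no oriented cycles. Linear Nakayama algebras, and related polytopes, are studied further in \cite{CF,BG}. To our knowledge, the only polygons previously known to be binary have $4$, $5$, $6$ or $8$ sides, and no flag simple polytope was known not to be binary.

Here is a binary heptagon produced by our construction:
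\begin{equation}\label{eq:heptagon}
\begin{gathered}
u_1+u_3u_4u_5^2u_6=1,\qquad u_2+u_4u_5u_6u_7=1,\qquad u_3+u_5u_6^2u_7^2u_1=1,\\
u_4+u_6u_7u_1u_2=1,\qquad u_5+u_7u_1^2u_2u_3=1,\qquad u_6+u_1u_2u_3^2u_4=1,\\
u_7+u_2u_3^2u_4u_5=1 .
\end{gathered}
\end{equation}

\subsection{Summary of main results}
A \emph{$2$-truncation} of a simple polytope is the truncation of a face of codimension two. A \emph{$2$-truncated cube} is a polytope obtained from a cube by a sequence of $2$-truncations. Binary polytopes are defined in Section \ref{sec:background}. We prove the following.

\begin{enumerate}
\item Every $2$-truncation of a binary polytope is binary (Theorem \ref{thm:truncation}).
\end{enumerate}
\noindent
The cube is binary, and many familiar polytopes are $2$-truncated cubes. This gives:
\begin{enumerate}\setcounter{enumi}{1}
\item Every $2$-truncated cube is binary. In particular, the $m$-gon is binary if and only if $m\geq4$, and a nestohedron is binary if and only if it is flag (Corollaries \ref{cor:cubes} and \ref{cor:nesto}). This includes all graph associahedra.
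\item The varieties so obtained are affine open subsets of smooth projective toric varieties, with the same non-negative part, and they satisfy a Rogers dilogarithm identity (Theorem \ref{thm:geometry}).
\end{enumerate}
\noindent
In the other direction, we derive two identities that constrain binary geometries (Section \ref{sec:identities}). We make no symmetry assumption on the exponents in the next two results.
\begin{enumerate}\setcounter{enumi}{3}
\item The dodecahedron is not binary. Every other flag simple $3$-polytope with at most twelve facets is binary. There are flag simple polytopes that are not binary in every dimension $d\geq3$ (Theorem \ref{thm:dodeca} and Corollary \ref{cor:sharp}).
\item Up to symmetry, there are exactly three binary hexagons (Proposition \ref{prop:hexagons}).
\end{enumerate}
\noindent
We do not characterize the binary polytopes in dimension three or more. In particular, we do not know whether they are all $2$-truncated cubes.

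\subsection{Relation to representation theory}\label{sec:motivation}
Our construction is related to the functoriality discovered in \cite[Section 11]{AFPST}: a quotient of algebras induces a monomial map between the solutions of their $u$-equations, and this map is a toric blowdown. For the path algebra of $A_3$ and its radical square zero quotient \cite[Sections 13.4 and 13.5]{AFPST}, the map is
\[
\overline u_{P_3}=u_{P_3}u_{I_2},\qquad \overline u_{\Sigma P_1}=u_{I_2}u_{\Sigma P_1},
\]
with the other variables unchanged. It contracts the almost split conflation $P_3\rightarrowtail I_2\twoheadrightarrow\Sigma P_1$. Away from the two end terms, the compatibility degrees of the middle term are the sums of those of the end terms.

In this example our construction is the reverse of the contraction, but it needs no algebra. Any two compatible variables can be made the ends of a formal almost split sequence with a new middle term. The dilogarithm identity of \cite[Section 12]{AFPST}, in its Bloch--Wigner form, then provides the final step of our obstruction.

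Two further debts should be recorded. The change of variables in our construction is that of the five-term relation, and for symmetric matrices the change of exponents is the ``linking'' of symmetric quivers of Ekholm, Kucharski and Longhi \cite{EKL}. Evaluating the Bloch--Wigner function on solutions of equations of this shape is a standard device in work on Nahm's conjecture \cite{Zagier}.

\section{Background}\label{sec:background}

\subsection{The $u$-equations}
Let $I$ be a finite set. An \emph{exponent matrix} is a matrix $a=(a_{lm})_{l,m\in I}$ of non-negative integers such that $a_{ll}=0$, and $a_{lm}=0$ if and only if $a_{ml}=0$. We call $l$ and $m$ \emph{compatible} if $a_{lm}=0$. The sets of pairwise compatible elements form a flag simplicial complex $\Delta_a$. The \emph{$u$-equations} of $a$ are
\[
u_l+w_l=1\quad(l\in I),\qquad\text{where}\quad w_l=\prod_{m\in I}u_m^{a_{lm}} .
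\]
Write $S_a$ for the quotient of $\bC[u_l\mid l\in I]$ by these equations, and $\tU_a\subseteq\bC^I$ for their solution set. For $F\subseteq I$, put
\[
\tU_a(F)=\{u\in\tU_a\mid u_l=0\text{ for all }l\in F\}.
\]
If $u_m=0$ and $l$ is incompatible with $m$, then $u_l=1$. So $\tU_a(F)$ is empty unless $F\in\Delta_a$.

\begin{definition}[see \cite{Lam,BTT}]\label{def:binary}
Let $d$ be the largest cardinality of a face of $\Delta_a$. We call $a$ \emph{binary} if, for every $F\in\Delta_a$, including $F=\emptyset$, the variety $\tU_a(F)$ is non-empty and irreducible of dimension $d-|F|$. In this case $\tU_a$ is a \emph{binary geometry} for $\Delta_a$.
\end{definition}

\subsection{Links}
For $F\in\Delta_a$, let $\lk F$ be the set of elements of $I\setminus F$ that are compatible with all of $F$. On $\tU_a(F)$, the variables outside $F\cup\lk F$ equal $1$, and the equations that remain are those of the submatrix $a|_{\lk F}$. Hence
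\begin{equation}\label{eq:link}
\tU_a(F)\cong\tU_{a|_{\lk F}} .
\end{equation}
If $F$ is a maximal face, this is a single point. So for binary $a$, all maximal faces have $d$ elements, and every $a|_{\lk F}$ is binary.

\subsection{Polytopes}
The \emph{nerve} of a simple polytope is the simplicial complex whose faces are the sets of facets with a common point. The polytope is \emph{flag} if its nerve is flag, and \emph{binary} if its nerve is isomorphic to $\Delta_a$ for a binary $a$. Thus binary polytopes are flag, and their faces are binary by \eqref{eq:link}.

Truncating the intersection of two adjacent facets $i,j$ creates a new facet $e$. On the nerve, this is the stellar subdivision of the edge $\{i,j\}$. The faces of the subdivision are:
\begin{enumerate}
\item[(i)] the old faces that do not contain both $i$ and $j$;
\item[(ii)] the sets $G\cup\{e\}$, $G\cup\{e,i\}$ and $G\cup\{e,j\}$, where $G\sqcup\{i,j\}$ is an old face.
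\end{enumerate}

The $d$-cube is binary. Take $I=\{\pm1,\dots,\pm d\}$, with $a_{k,-k}=1$ for all $k\in I$ and all other entries zero. The equations are $u_k+u_{-k}=1$, so $\tU_a\cong\bA^d$, and the strata are affine subspaces of the right dimensions. We call this $a$ the \emph{cubical matrix}.

\section{Truncation of $u$-equations}

Fix an exponent matrix $a$ and distinct compatible elements $i,j\in I$.

\begin{definition}
The \emph{truncation} of $a$ at $\{i,j\}$ is the exponent matrix $a'$ on $I\sqcup\{e\}$ with
\[
a'_{ij}=a'_{ji}=1,\qquad a'_{ee}=0,\qquad a'_{el}=a_{il}+a_{jl},\qquad a'_{le}=a_{li}+a_{lj}\qquad(l\in I),
\]
and with all other entries equal to those of $a$.
\end{definition}

An element $l\in I$ is compatible with $e$ exactly when it is $a$-compatible with both $i$ and $j$. So $\Delta_{a'}$ is the stellar subdivision of $\Delta_a$ at $\{i,j\}$. Our goal in this section is the following theorem.

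\begin{theorem}\label{thm:truncation}
If $a$ is binary, then so is $a'$.
\end{theorem}

Write $u'_l$ for the variables of $a'$, and let $\pi^*$ be the monomial substitution
\[
u_i\mapsto u'_eu'_i,\qquad u_j\mapsto u'_eu'_j,\qquad u_l\mapsto u'_l\quad(l\neq i,j).
\]
The monomials $w_i$ and $w_j$ involve neither $u_i$ nor $u_j$, so we use the same symbols for their images. The $u$-equations of $a'$ are $u'_l+\pi^*w_l=1$ for $l\in I\setminus\{i,j\}$, together with
\begin{equation}\label{eq:new}
u'_i+u'_jw_i=1,\qquad u'_j+u'_iw_j=1,\qquad u'_e+w_iw_j=1 .
\end{equation}
In $S_a$, put
\[
f=1-w_iw_j=u_i+u_j-u_iu_j .
\]

\begin{lemma}\label{lem:ring}
There is an isomorphism $S_a[\beta]/\langle f\beta-u_j\rangle\to S_{a'}$, which is given by $\pi^*$ on $S_a$, and which sends $\beta$, $f$ and $\alpha:=1-\beta w_i$ to $u'_j$, $u'_e$ and $u'_i$ respectively.
\end{lemma}

\begin{proof}
In $S_{a'}$, the equations \eqref{eq:new} give
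\[
u'_eu'_i=u'_i-w_i(u'_iw_j)=u'_i-w_i(1-u'_j)=1-w_i ,
\]
and in the same way $u'_eu'_j=1-w_j$. So $\pi^*$ respects all the $u$-equations of $a$. It sends $f$ to $u'_e$, so $\beta\mapsto u'_j$ respects the relation $f\beta=u_j$. The first equation of \eqref{eq:new} shows that $\alpha\mapsto u'_i$.

For the inverse, send $u'_e,u'_i,u'_j$ to $f,\alpha,\beta$, and the other $u'_l$ to $u_l$. We have $f\beta=u_j$ and
\[
f\alpha=f-u_jw_i=1-w_iw_j-(1-w_j)w_i=u_i .
\]
So $\pi^*w_l$ is sent to $w_l$, and the equations indexed by $l\in I\setminus\{i,j\}$ hold. The first and third equations of \eqref{eq:new} hold by the definitions of $\alpha$ and $f$. The second holds because $\beta+\alpha w_j=f\beta+w_j=1$. The two maps are inverse to each other on generators.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:truncation}]
By Lemma \ref{lem:ring}, we can identify
\[
\tU_{a'}=\{(u,\beta)\in\tU_a\times\bA^1\mid f\beta=u_j\}.
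\]
On this set, $f=0$ holds if and only if $u_i=u_j=0$. There $\beta$ is arbitrary and $\alpha=1-\beta$. The complexes $\Delta_a$ and $\Delta_{a'}$ have the same $d$. Let $F\in\Delta_{a'}$. We consider three cases.

First, suppose that $e\in F$, and put $G=F\setminus\{e,i,j\}$. Then
\[
\tU_{a'}(G\cup\{e\})=\tU_a(G\cup\{i,j\})\times\bA^1
\]
is irreducible of dimension $d-|G|-1$. Imposing $\alpha=0$ or $\beta=0$ replaces the factor $\bA^1$ by a point. So $\tU_{a'}(F)$ is irreducible of dimension $d-|F|$.

Second, suppose that $e\notin F$ and that $F$ contains one of $i,j$. The construction is symmetric in $i$ and $j$, so we may assume that $j\in F$. Setting $\beta=0$ gives $\tU_{a'}(F)=\tU_a(F)\times\{0\}$, as required.

Finally, suppose that $F$ contains none of $e,i,j$, and put $r=d-|F|$. Then $Y=\tU_{a'}(F)$ is cut out of $\tU_a(F)\times\bA^1$ by the single equation $f\beta=u_j$. If $F\cup\{i,j\}\notin\Delta_a$, then $i$ or $j$ is incompatible with an element of $F$. In that case $f=1$ on $\tU_a(F)$, and $Y\cong\tU_a(F)$.

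So assume that $F\cup\{i,j\}\in\Delta_a$. The function $f$ equals $u_j$ on $\tU_a(F\cup\{i\})$, and $u_j$ does not vanish identically there, for dimension reasons. Hence $Y\cap\{f\neq0\}$, which is isomorphic to $\tU_a(F)\cap\{f\neq0\}$, is non-empty and irreducible of dimension $r$. Its complement in $Y$ is $\tU_a(F\cup\{i,j\})\times\bA^1$, which has dimension $r-1$. By Krull's principal ideal theorem, every component of $Y$ has dimension at least $r$. So the complement contains no component, and $Y$ is irreducible of dimension $r$.
\end{proof}

\section{Polygons, nestohedra and small $3$-polytopes}

\begin{corollary}\label{cor:cubes}
Every $2$-truncated cube is binary, and its exponent matrix can be chosen symmetric. In particular, the $m$-gon is binary if and only if $m\geq4$.
\end{corollary}

\begin{proof}
Start from the cubical matrix and apply Theorem \ref{thm:truncation} repeatedly. Truncation preserves symmetry. A $2$-truncation of an $m$-gon is an $(m+1)$-gon, and the triangle is not flag.
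\end{proof}

A \emph{building set} on $[n]$ is a family of non-empty subsets that contains the singletons, and contains the union of any two members that intersect. Its \emph{nestohedron} is the Minkowski sum of the corresponding coordinate simplices. The connected vertex sets of a graph form a building set, and the resulting \emph{graph associahedron} is flag. Volodin proved that every flag nestohedron is combinatorially equivalent to a $2$-truncated cube \cite{Volodin,BV}. Corollary \ref{cor:cubes} therefore gives:

\begin{corollary}\label{cor:nesto}
A nestohedron is binary if and only if it is flag. In particular, every graph associahedron is binary.
\end{corollary}

This is a statement about face lattices. We do not claim that our varieties are the configuration spaces of \cite{HLRZ}.

The next lemma is standard, and we include the argument because we need it in Section \ref{sec:dodeca}.

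\begin{lemma}\label{lem:small}
A flag triangulation of the $2$-sphere with at most twelve vertices is either the icosahedron, or is obtained from the octahedron by stellar subdivisions of edges.
\end{lemma}

\begin{proof}
The link of each vertex is an induced cycle of length at least four, and $\sum_v(6-\deg v)=12$ by Euler's formula. If no vertex has degree four, then there are twelve vertices, all of degree five, and we have the icosahedron.

Otherwise, let $v$ have link $p,q,p',q'$, in cyclic order. Suppose that $p$ and $p'$ have no common neighbour other than $q,q',v$. Deleting $v$ and inserting the edge $\{p,p'\}$ then gives a smaller flag triangulation, of which ours is a stellar subdivision, and we conclude by induction. The same applies to $q$ and $q'$.

In the remaining case there are paths $p,x,p'$ and $q,y,q'$ with $x$ and $y$ outside the closed star of $v$. They lie in the complementary disc and must meet, so $x=y$. By flagness, $x$ spans a triangle with each edge of the link of $v$, and we have the octahedron.
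\end{proof}

\section{Geometry of $\tU_a$ for truncated cubes}

Let $a$ be obtained from the cubical matrix by a sequence of truncations. We define a fan $\Sigma$ in $\mathbb Z^d$, with rays $g_l$ for $l\in I$, along the same sequence. For the cube, it is the fan of $(\bP^1)^d$, with $g_{\pm k}$ equal to $\pm$ the $k$th basis vector. A truncation at $\{i,j\}$ performs the star subdivision at $g_e=g_i+g_j$. Let $X_\Sigma$ be the associated smooth projective toric variety, with torus coordinates $y_1,\dots,y_d$ and toric divisors $D_l$. Let $L$ denote the Rogers dilogarithm, normalized by $L(0)=0$ and $L(1)=\pi^2/6$.

\begin{theorem}\label{thm:geometry}
For such a matrix $a$, the following hold.
\begin{enumerate}
\item $\Spec S_a$ is an affine open subscheme of $X_\Sigma$, on which the divisor of $u_l$ is the restriction of $D_l$. In particular, the $u$-equations generate a prime ideal, and $\tU_a$ is smooth and rational.
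\item The set $\tU_a^{\geq0}$ of real non-negative solutions is the non-negative part $X_\Sigma^{\geq0}$. It is homeomorphic to the corresponding $2$-truncated cube, with the loci $u_l=0$ going to the facets.
\item On $\tU_a^{\geq0}$ we have $\sum_{l\in I}L(1-u_l)=d\pi^2/6$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) For the cube, put $u_k=y_k/(1+y_k)$ and $u_{-k}=1/(1+y_k)$ for $k>0$. Now assume the statement for $a$, and truncate at $\{i,j\}$. The smooth codimension two subvariety $D_i\cap D_j\cap\tU_a$ has ideal $\langle u_i,u_j\rangle$. This ideal equals $\langle f,u_j\rangle$, because $u_i=f-u_jw_i$. So $f,u_j$ is a regular sequence, and the blowup of $\tU_a$ along this subvariety is
\[
\{fT_1=u_jT_0\}\subseteq\tU_a\times\bP^1 .
\]
By Lemma \ref{lem:ring}, its chart $T_0\neq0$ is $\Spec S_{a'}$. The blowup of $X_\Sigma$ along $D_i\cap D_j$ is the toric variety of the star subdivision \cite[Section 3.3]{CLS}, so $\Spec S_{a'}$ is open in that variety. In this chart $u'_e=f$ defines the exceptional divisor $D'_e$. The pullbacks of $D_i$ and $D_j$ are $D'_i+D'_e$ and $D'_j+D'_e$, and the pullback of any other $D_l$ is $D'_l$. Comparing with $\pi^*$ gives the divisors of all the $u'_l$.

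(2) We first show that the set $\tU_a^{>0}$ of positive solutions is $\{y\in\mathbb R_{>0}^d\}$. This is clear for the cube. If all the $u_l$ are positive, then they all lie in $(0,1)$, and so does $f$. Hence $u'_e=f$, $u'_i=u_i/f$ and $u'_j=u_j/f$ are positive. Conversely, if the $u'_l$ are positive, then so are the monomials $u_l$. This proves the claim by induction.

The set $\tU_a^{\geq0}$ is closed in $[0,1]^I$, so it is compact. At any of its points, the coordinates that vanish are part of a system of real local coordinates, by (1). So $\tU_a^{>0}$ is dense in $\tU_a^{\geq0}$. Therefore $\tU_a^{\geq0}$ is the closure of $\mathbb R_{>0}^d$ in $X_\Sigma$, which is $X_\Sigma^{\geq0}$. The moment map gives the homeomorphism \cite[Section 12.2]{CLS}.

(3) For the cube, this is the identity $L(x)+L(1-x)=\pi^2/6$. At a positive point, the five-term relation
\[
L(w_i)+L(w_j)=L(w_iw_j)+L\Big(\frac{w_i(1-w_j)}{1-w_iw_j}\Big)+L\Big(\frac{w_j(1-w_i)}{1-w_iw_j}\Big)
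\]
has right-hand side $L(1-u'_e)+L(1-u'_i)+L(1-u'_j)$, by \eqref{eq:new}. So truncation does not change the sum. The identity extends to $\tU_a^{\geq0}$ by continuity.
\end{proof}

\section{Identities satisfied by binary geometries}\label{sec:identities}

We return to arbitrary binary matrices. The first identity is a partition of unity on each boundary divisor. We write $[\mathcal P]$ for $1$ if the statement $\mathcal P$ is true, and $0$ otherwise.

\begin{proposition}\label{prop:partition}
Let $a$ be binary and let $i\in I$. On $\tU_a(\{i\})$ we have
\[
\sum_{j\in I}[a_{ji}=1]\;a_{ij}\prod_{l\in\lk\{i\}}u_l^{a_{jl}}=1 .
\]
\end{proposition}

\begin{proof}
Choose a maximal face $F$ containing $i$, and let $p$ be the point $\tU_a(F)$. For $j\notin F$, the monomial $w_j$ is divisible by some $u_l$ with $l\in F$. So the Jacobian at $p$ of the equations indexed by $j\notin F$, with respect to the variables $u_j$ with $j\notin F$, is the identity. These equations therefore define a complex manifold near $p$, with coordinates $(u_l)_{l\in F}$. It has dimension $d$ and contains the germ of $\tU_a$, which also has dimension $d$. So it coincides with $\tU_a$ near $p$.

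Expand in the coordinate $u_i$. If $j$ is incompatible with $i$, then $u_j=1-w_j=1+O(u_i)$. Substituting this back into the monomials $w_j$ gives
\[
u_j=1-[a_{ji}=1]\;u_i\prod_{l\in\lk\{i\}}u_l^{a_{jl}}+O(u_i^2)
\]
for all such $j$. Now compare the coefficients of $u_i$ in $1-u_i=\prod_ju_j^{a_{ij}}$. This proves the identity on a neighbourhood of $p$ in $\tU_a(\{i\})$, and that variety is irreducible.
\end{proof}

\begin{corollary}\label{cor:edge}
If $a$ is binary and $\lk F$ consists of two incompatible elements $l,m$, then $a_{lm}=a_{ml}=1$.
\end{corollary}

\begin{proof}
Proposition \ref{prop:partition}, applied to $a|_{\lk F}$, says that $[a_{ml}=1]\,a_{lm}=1$.
\end{proof}

We will use these results together with an elementary observation.

\begin{lemma}\label{lem:degree}
Let $p,r$ be positive integers such that $s^p+(1-s)^r$ has degree at most two. Then either $p,r\leq2$, or $p=r=3$.
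\end{lemma}

\begin{proof}
If $\max(p,r)\geq3$, the leading terms must cancel, so $p=r$ is odd. The degree is then $p-1$.
\end{proof}

The second identity is global. Let $D$ be the Bloch--Wigner function. It is continuous on $\bC$, zero on $\mathbb R$, and positive on the upper half plane, and away from $0$ and $1$ it satisfies
\[
dD(z)=\log|z|\,d\arg(1-z)-\log|1-z|\,d\arg z ;
\]
see \cite[Chapter I]{Zagier}.

\begin{proposition}\label{prop:BW}
If $a$ is binary and symmetric, then $\sum_{l\in I}D(u_l)=0$ at every point of $\tU_a$.
\end{proposition}

\begin{proof}
Let $V$ be the set of smooth points of $\tU_a$ at which no $u_l$ vanishes. Since $\tU_a$ is irreducible, $V$ is connected and dense in the analytic topology. On $V$ we have $1-u_l=w_l\neq0$, and
\[
d\sum_lD(u_l)=\sum_{l,m}a_{lm}\big(\log|u_l|\,d\arg u_m-\log|u_m|\,d\arg u_l\big)=0
\]
by symmetry. So the sum is constant on $V$, and by continuity on $\tU_a$. At the point given by a maximal face, every coordinate is $0$ or $1$, so the constant is zero.
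\end{proof}

\section{The dodecahedron}\label{sec:dodeca}

\begin{theorem}\label{thm:dodeca}
The dodecahedron is not binary.
\end{theorem}

Suppose that $a$ is binary and that $\Delta_a$ is the icosahedron. Write $\bar v$ for the antipode of a vertex $v$. The vertices incompatible with $v$ are $\bar v$ and the five neighbours of $\bar v$, and these five are at distance two from $v$. Two vertices at distance two form the link of an edge, so both their exponents equal $1$ by Corollary \ref{cor:edge}. Hence $a$ is determined by the twelve positive integers
\[
b(v)=a_{v\bar v}.
\]
We first constrain them locally.

\begin{lemma}\label{lem:local}
Every $b(v)$ is $1$ or $2$. The number of neighbours $v'$ of $v$ with $b(v')=2$ is $2+c(v)$, where $c(v)=[b(v)=1]\;b(\bar v)$.
\end{lemma}

\begin{proof}
Let $v_0,\dots,v_4$ be the neighbours of $v$ in cyclic order, and put $b_r=b(v_r)$. We apply Proposition \ref{prop:partition} at $i=\bar v$. The link of $i$ consists of the $\bar v_r$, and by \eqref{eq:link} the variables $s_r=u_{\bar v_r}$ on $\tU_a(\{i\})$ are subject exactly to the equations \eqref{eq:pentagon}. The vertex $v_r$ is antipodal to $\bar v_r$, at distance two from $\bar v_{r\pm1}$, and adjacent to $\bar v_{r\pm2}$. The vertex $v$ is at distance two from every $\bar v_r$. So the partition of unity is
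\begin{equation}\label{eq:dodecapartition}
\sum_{r\in\mathbb Z/5}s_{r-1}s_r^{b_r}s_{r+1}+c(v)\,s_0s_1s_2s_3s_4=1 .
\end{equation}
The equations \eqref{eq:pentagon} have the solution
\[
s_0=\varepsilon,\quad s_1=s,\quad s_2=\frac{1-\varepsilon}{1-\varepsilon s},\quad s_3=1-\varepsilon s,\quad s_4=\frac{t}{1-\varepsilon s},\qquad\text{where } t=1-s .
\]
Modulo $\varepsilon^2$, the terms of the sum in \eqref{eq:dodecapartition}, for $r=0,\dots,4$, are
\[
[b_0=1]\,\varepsilon st,\qquad \varepsilon s^{b_1},\qquad s-\varepsilon(s^2+b_2st),\qquad t-\varepsilon\big(t^2+(b_3-1)st\big),\qquad \varepsilon t^{b_4},
\]
and the last term is $c(v)\,\varepsilon st$. Comparing coefficients of $\varepsilon$ gives
\begin{equation}\label{eq:firstorder}
s^{b_1}+t^{b_4}-s^2-t^2=\big(b_2+b_3-1-[b_0=1]-c(v)\big)\,st .
\end{equation}
The same equation holds after any cyclic shift of the indices.

By Lemma \ref{lem:degree}, every $b_r$ is at most $3$, and $b_r=3$ forces $b_{r+3}=3$. Since $v$ is arbitrary, $b\leq3$ at all vertices, and so $c(v)\leq3$. If some $b_r$ equals $3$, then they all do. The left side of \eqref{eq:firstorder} is then $-st$, which gives $c(v)=6$, a contradiction.

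So each $b_r$ is $1$ or $2$. Thus $b_r=2-[b_r=1]$, and the left side of \eqref{eq:firstorder} is $([b_1=1]+[b_4=1])\,st$. The equation becomes $\sum_r[b_r=1]=3-c(v)$, which is the claim.
\end{proof}

\begin{lemma}\label{lem:partition}
Let $B=\{v\mid b(v)=2\}$. Then $B$ has six elements and is stable under the antipodal map, so $a$ is symmetric. Every vertex has two neighbours on its own side of the partition $B\sqcup(I\setminus B)$, and three on the other side.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:local}, a vertex of $B$ has two neighbours in $B$, and a vertex $v\notin B$ has $3+[\bar v\in B]$ neighbours in $B$. Let $k$ be the number of $v\notin B$ with $\bar v\in B$. Counting the edges that leave $B$ gives
\[
3|B|=3(12-|B|)+k,\qquad\text{that is,}\qquad k=6(|B|-6).
\]
Since $0\leq k\leq12-|B|$, we get $|B|=6$ and $k=0$. All the assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dodeca}]
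Put $u_v=x$ for $v\in B$, and $u_v=y$ for $v\notin B$. By Lemma \ref{lem:partition}, the twelve $u$-equations reduce to two:
\[
x+x^4y^3=1,\qquad y+x^3y^3=1 .
\]
They are solved by $x=(1+\sqrt{-1})/2$ and $y=1+\sqrt{-1}$, for which $(xy)^3=-\sqrt{-1}$. All twelve coordinates of this point of $\tU_a$ lie in the upper half plane, so $\sum_vD(u_v)>0$. Since $a$ is symmetric, this contradicts Proposition \ref{prop:BW}.
\end{proof}

\begin{remark}
The last step uses the irreducibility of $\tU_a$ required by Definition \ref{def:binary}. It does not rule out a weaker structure in which additional components are allowed.
\end{remark}

\begin{corollary}\label{cor:sharp}
A flag simple $3$-polytope with at most twelve facets is binary if and only if it is not combinatorially a dodecahedron. No simple polytope with a dodecahedral face is binary. In particular, the $120$-cell is not binary, and there are flag simple polytopes that are not binary in every dimension $d\geq3$.
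\end{corollary}

\begin{proof}
The first statement follows from Lemma \ref{lem:small} and Theorems \ref{thm:truncation} and \ref{thm:dodeca}. The second holds because faces of binary polytopes are binary. The product of a dodecahedron and a $(d-3)$-cube is flag and has a dodecahedral face.
\end{proof}

\section{Small Examples}

\subsection{From the square to the heptagon}
Truncating the square gives the pentagon \eqref{eq:pentagon}. Truncating again gives the hexagon
\begin{equation}\label{eq:hexagon}
\begin{gathered}
u_1+u_3u_4^2u_5=1,\qquad u_2+u_4u_5u_6=1,\qquad u_3+u_5u_6u_1=1,\\
u_4+u_6u_1^2u_2=1,\qquad u_5+u_1u_2u_3=1,\qquad u_6+u_2u_3u_4=1 .
\end{gathered}
\end{equation}
These are the equations of the preprojective algebra of type $A_2$ in \cite[Section 13.2]{AFPST}. Truncating them at $\{2,3\}$, and renumbering the sides cyclically, gives the heptagon \eqref{eq:heptagon}.

\subsection{All hexagons}
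Not every binary matrix comes from the cubical one by truncation. For a positive integer $b$, consider
\begin{equation}\label{eq:Hb}
x_k+x_lx_mz_k^b=1,\qquad z_k+z_lz_mx_k=1,\qquad\{k,l,m\}=\{1,2,3\}.
\end{equation}
The compatibility complex is the hexagon $x_1,z_2,x_3,z_1,x_2,z_3$. The case $b=2$ is the cluster hexagon of \cite{AHLT,AHL}. We have not seen the case $b=3$ in the literature.

\begin{proposition}\label{prop:hexagons}
Up to symmetries of the hexagon, the binary hexagons are \eqref{eq:hexagon}, and \eqref{eq:Hb} with $b=2$ or $b=3$.
\end{proposition}

\begin{proof}
Let $a$ be a binary hexagon, indexed by $\mathbb Z/6$. Corollary \ref{cor:edge} gives $a_{i,i\pm2}=1$. Put $b_i=a_{i,i+3}$. On the line $\tU_a(\{i\})$, with $s=u_{i-1}$ and $t=u_{i+1}=1-s$, Proposition \ref{prop:partition} reads
\[
s^{b_{i+2}}+t^{b_{i-2}}+[b_{i+3}=1]\;b_i\,st=1 .
\]
By Lemma \ref{lem:degree}, one of the following holds for each $i$:
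\begin{enumerate}
\item[(A)] $b_{i+3}\neq1$ and $b_{i+2}=b_{i-2}=1$;
\item[(B)] $b_{i+3}=1$, and $(b_{i+2},b_{i-2},b_i)$ is $(2,1,1)$, $(1,2,1)$, $(2,2,2)$ or $(3,3,3)$.
\end{enumerate}
Consider the two triples $(b_0,b_2,b_4)$ and $(b_1,b_3,b_5)$. If one of them is $(2,2,2)$ or $(3,3,3)$, then (B) holds for all $i$ of that parity. The other triple is then $(1,1,1)$, and we obtain \eqref{eq:Hb}. Otherwise, each triple contains at least two entries equal to $1$. Then (B) holds for some $i$ of each parity, so each triple is a permutation of $(2,1,1)$. If $b_i=2$, then (A) must hold at $i$, so $b_{i+3}=2$. This is \eqref{eq:hexagon}.

Conversely, \eqref{eq:hexagon} is binary by Theorem \ref{thm:truncation}. For \eqref{eq:Hb}, the proper strata are lines and points by \eqref{eq:link}, so we only need to show that the solution set is an irreducible surface. Where $z_1z_2z_3\neq0$, we have $x_k=(1-z_k)/(z_lz_m)$, and the three remaining equations all reduce to
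\[
z_1+z_2+z_3=2\quad(b=2),\qquad\qquad z_1z_2+z_1z_3+z_2z_3-z_1z_2z_3=1\quad(b=3).
\]
Each of these is an irreducible surface, since its equation is linear in $z_1$ with coprime coefficients.

It remains to show that the line $z_1=0$, on which $x_1=z_2=z_3=1$ and $x_2+x_3=1$, lies in the closure of this open part. The lines $z_2=0$ and $z_3=0$ then do too, by symmetry. Put $z_1=\varepsilon$, $z_2=1-\varepsilon\xi$ and $z_3=1-\varepsilon\eta$. The equation of the surface becomes
\[
\xi+\eta=1+[b=3]\;\varepsilon(1-\varepsilon)\xi\eta .
\]
Fix $\xi$, solve for $\eta$, and let $\varepsilon\to0$. Then $x_1\to1$, $x_2=\xi/z_3\to\xi$ and $x_3=\eta/z_2\to1-\xi$, so every point of the line is such a limit.
\end{proof}

\end{document}
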